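\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\p{\partial}
\def\ve{\varepsilon}
\def\ns{\slashed{\nabla}}
\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}^2}
\def\e{\mathbf{e}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\def\cR{\mathcal{R}}
\def\cF{\mathcal{F}}

\begin{document}
\title[The shock threshold for short pulses]{On the threshold for the formation of shocks from short pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quasilinear wave equation
$-(1+\kappa(\p_t\phi)^p)\p_t^2\phi+\Delta\phi=0$, $p\geq2$, in three space dimensions. The data form a pulse of width $\delta$ and small amplitude $\ve$ on the unit sphere. The profile is arbitrary: there is no symmetry, radiation, largeness or non-degeneracy condition.

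If the profile has an incoming part, the solution is global for $\ve\leq\delta/C$ and forms a shock for $\ve\geq C\delta$. If it has none, the transition takes place at an explicit value of $\ve^p/\delta$. In both cases we find the leading asymptotics of the lifespan, and show that the first singularity in the whole space is a shock. Miao and Yu treated $p=2$ and $\ve=\delta^{1/2}$, for constrained data with sufficiently strong compression. The estimates near the shock use a first order system and Alinhac's good unknown, and require no elliptic estimates.
\end{abstract}
\maketitle

\section{Introduction}

We study the Cauchy problem on $\R_t\times\R^3_x$ for
\begin{equation}\label{eq}
-\big(1+\kappa(\p_t\phi)^p\big)\p_t^2\phi+\Delta\phi=0,\tag{$\star$}
\end{equation}
where $\kappa\neq0$ and $p\geq2$ is an integer. The wave speed is
$c=(1+\kappa(\p_t\phi)^p)^{-1/2}$. For $p=2$ and $\kappa=3G''(0)$ this is the model of a nonlinear dielectric considered by Miao and Yu \cite{MY}. Small compactly supported data have global solutions \cite[Chapter 6]{H}. We ask how strong a short pulse must be to produce a shock, and when the shock appears.

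Blow-up without symmetry was described by Alinhac \cite{A2}, under a non-degeneracy condition and by a Nash--Moser scheme. Christodoulou \cite{C1} developed the geometric theory of shock formation, which was extended by Speck \cite{Sp}. For recent results on the Euler equations see \cite{SV,KWYY}. Miao and Yu \cite{MY} combined Christodoulou's theory with the short pulse data of \cite{C2}. They took $p=2$ and a pulse of width $\delta$ and amplitude $\delta^{1/2}$, constrained to carry almost no outgoing radiation. They proved that a shock forms before the radius of the pulse is halved, if the initial compression exceeds a given constant. Miao \cite{M} made the estimates uniform in the initial radius. After rescaling, his theorem reaches amplitudes which are a large constant multiple of the width, still for constrained data.

Under the opposite, outgoing, constraint and for amplitude $\delta^\nu$ with $0<\nu<1$, Ding, Lu and Yin \cite{DLY} proved global existence when $p\nu>1$. Lu and Yin \cite{LY} proved shock formation when $p\nu\leq1$, under a largeness condition. Ding, Xin and Yin \cite{DXY1} treated unconstrained pulses for steady supersonic potential flow, where the shock appears at a distance tending to zero with $\delta$. They point out that their method also removes the constraints in \cite{MY,LY}. In \cite{DXY2} they bound from above the lifespan of outgoing pulses for a class of equations in two dimensions.

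In the present paper we locate the threshold from both sides for every profile, and we determine the lifespan of the solution in all of $\R^3$.

\subsection{The heuristics for the threshold}
Write $x=r\theta$ with $\theta\in\Sph$. The \emph{seed data} are two functions $\phi_0,\phi_1\in C^\infty(\R_s\times\Sph)$ which vanish for $|s|\geq1$ and are not both zero. For $\ve>0$ and $0<\delta\leq\frac12$ we prescribe
\begin{equation}\label{data}
\phi(0,x)=\ve\delta\,\phi_0\Big(\frac{r-1}{\delta},\theta\Big),\qquad
\p_t\phi(0,x)=\ve\,\phi_1\Big(\frac{r-1}{\delta},\theta\Big).
\end{equation}
The pulse splits into an outgoing $(+)$ and an incoming $(-)$ pulse, with amplitudes $\ve/(1\pm t)$ and profiles
\[
F_\pm=\tfrac12(\phi_1\mp\p_s\phi_0).
\]
Since $c\approx1-\frac\kappa2(\p_t\phi)^p$, the distance between neighbouring characteristics should be multiplied by $1\mp\frac\kappa2\sigma_\pm(t)\p_s(F_\pm^p)$. The least value of this factor is $1-\Lambda_\pm\sigma_\pm(t)$. Here
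\begin{equation}\label{sigma}
\sigma_\pm(t)=\frac{\ve^p}{\delta}\int_0^t\frac{dt'}{(1\pm t')^p},\qquad
\Lambda_\pm=\max_{s,\theta}\Big(\pm\frac\kappa2\,\p_s(F_\pm^p)\Big).
\end{equation}
By compact support, $\Lambda_\pm>0$ unless $F_\pm\equiv0$. We put
\[
\Sigma(t)=\max\big\{\Lambda_\pm\sigma_\pm(t):\ F_\pm\not\equiv0\big\},
\]
and expect a shock when $\Sigma=1$.

The function $\sigma_+$ increases to $\ve^p/((p-1)\delta)$, whereas $\sigma_-$ diverges as $t\to1$. The description of the incoming pulse is only meaningful while $1-t\gg\delta$. At $1-t\sim\delta$ we have $\sigma_-\sim(\ve/\delta)^p$. Thus an incoming pulse should break when $\ve\gg\delta$, for every $p$.

\subsection{The main result}
Let $T_*\in(0,\infty]$ be the lifespan of the smooth solution with $1+\kappa(\p_t\phi)^p>0$. We write $\p=(\p_t,\nabla)$.

\begin{definition}\label{shock}
The solution \emph{forms a shock} if $T_*<\infty$ and the following hold.
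\begin{itemize}
\item[(i)] On $[0,T_*)\times\R^3$, $\p\phi$ is bounded and $\frac12\leq c\leq2$. As $t\to T_*$, the quantity $(T_*-t)\|\p^2\phi(t)\|_{L^\infty}$ stays between two positive constants.
\item[(ii)] For $t$ near $T_*$, $\p^2\phi$ is bounded outside one or two shells, each foliated by characteristic hypersurfaces $\{u=\mathrm{const}\}$. In each shell, $r$ and $\p\phi$ extend to $t=T_*$ as $C^\infty$ functions of $(t,u,\theta)$.
\item[(iii)] The inverse density $\mu=|\p_ur|$ is positive for $t<T_*$, and vanishes at some point of one of the shells at $t=T_*$.
\end{itemize}
\end{definition}

\begin{MainTheorem}
Fix $\kappa$, $p$, the seed data and $\eta\in(0,1)$. There are $C_*,\ve_*>0$ such that the following holds for all $0<\ve\leq\ve_*$ and $0<\delta\leq\frac12$.
\begin{itemize}
\item[(1)] Suppose $F_-\not\equiv0$.
 \begin{itemize}
 \item[(a)] If $\ve\leq\delta/C_*$, then $T_*=\infty$.
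 \item[(b)] If $\ve\geq C_*\delta$, then the solution forms a shock, and $T_*<1$.
 \end{itemize}
\item[(2)] Suppose $F_-\equiv0$.
 \begin{itemize}
 \item[(a)] If $\Lambda_+\ve^p/\delta\leq(1-\eta)(p-1)$, then $T_*=\infty$.
 \item[(b)] If $\Lambda_+\ve^p/\delta\geq(1+\eta)(p-1)$, then the solution forms a shock.
 \end{itemize}
\end{itemize}
In \textup{(1b)} and \textup{(2b)} the lifespan satisfies
\begin{equation}\label{life}
|\Sigma(T_*)-1|<\eta.
\end{equation}
\end{MainTheorem}

\begin{remark}
Let $\ve=\delta^\nu$ and $\delta\to0$. Under the open and dense condition $F_-\not\equiv0$, a shock forms for all $0<\nu<1$ and the solution is global for all $\nu>1$. At $\nu=1$ both happen, for large and for small multiples of the same seed data. Hence the critical exponent $\nu=1/p$ of \cite{DLY,LY} belongs to purely outgoing profiles only. For $1/p<\nu<1$ the shock forms near the focus, at radius
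\[
1-T_*=(1+o(1))\Big(\frac{\Lambda_-\ve^p}{(p-1)\delta}\Big)^{1/(p-1)}.
\]
\end{remark}

\begin{remark}
After scaling the initial radius to $1$, the data of \cite{MY} have $p=2$, $\ve^2/\delta=2$ and, to leading order, $F_-=\phi_1$ and $F_+=0$. Their condition $\min G''(0)\phi_1\p_s\phi_1\leq-\frac16$ reads $\Sigma(\frac12)\geq1$. At $\ve^p=\delta$ the condition of \cite{LY} reads $\Lambda_+>(p-1)/(1-2^{1-p})$. Part (2) shows that the sharp constant is $p-1$.
\end{remark}

\begin{remark}
The data enter the proof only through their support and the number $d$ in \eqref{d}. Consequently \textup{(1b)} and its lifespan bound persist on a $C^\infty$ neighbourhood of the seed data, depending on $\eta$. Part \textup{(2)} persists under perturbations which are $O(\delta)$ in $C^\infty$. Indeed, along the sequences used below, these add $o(\ve/\delta)$ and $O(\ve)$ to $d$, respectively. The perturbations are understood to vanish for $|s|\geq1$.
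\end{remark}

The theorem does not decide the window $C_*^{-1}<\ve/\delta<C_*$ in part (1), where diffraction and nonlinearity have the same size at the focus. It also leaves open the borderline $\Lambda_+\ve^p/\delta\to p-1$ in part (2), and amplitudes which are not small.

\subsection{Main features of the proof}
There are three ingredients.

(1) \emph{Geometric optics.} While $\Sigma$ stays away from $1$, we compare $\phi$ with an approximate solution built from two scalar conservation laws. This is the classical route to lower bounds for the lifespan \cite[Chapter 6]{H}; for pulses and their focusing in semilinear problems see \cite{AR,CR}. Small waves are carried through the origin by the method of Keel, Smith and Sogge \cite{KSS}. Part (1a) is a direct application of that method.

(2) \emph{The good unknown.} In the last stage we write the characteristic hypersurfaces as graphs and \eqref{eq} as a first order system. Graph coordinates are used in \cite{A2}, and for a first order system in \cite{SV}. We estimate the solution and the graph with the \emph{same} number $N$ of derivatives, by means of the good unknown of Alinhac \cite{A1}. The dangerous commutators are, up to harmless terms, orthogonal to the kernel of the flux matrix, so the flux absorbs them. The resulting bound is a negative power of $\min\mu$ whose exponent does not depend on $N$.

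(3) \emph{Descent.} The idea of allowing the top order energy to blow up, and then descending to bounded norms, is Christodoulou's \cite{C1}. Our norms contain all time derivatives, so each step of the descent is a single integration in time.

\section{Energy estimates in rectangular coordinates}

From now on we replace $\phi$ by $\delta^{-1}\phi(\delta t,\delta x)$, which also solves \eqref{eq}, and we rescale $T_*$, $\sigma_\pm$ and $\Sigma$ accordingly. Put
\[
R=\delta^{-1},\qquad A=\ve R,\qquad \rho_\pm(t)=R\pm t,\qquad a_\pm(t)=A/\rho_\pm(t).
\]
Then the data are $\ve(\phi_0,\phi_1)(r-R,\theta)$, and $\sigma_\pm(t)=\int_0^ta_\pm^p$.

Let $\Gamma^\alpha$ denote words in the spatial translations and the rotations. We write $|f|_j=\sum_{|\alpha|\leq j}|\Gamma^\alpha f|$, and denote its $L^2(\R^3)$ and $L^\infty(\R^3)$ norms by $\|f\|_j$ and $\|f\|_{j,\infty}$. Fix $\zeta\in(0,1)$ such that $\frac12\leq c\leq2$ when $|\p_t\phi|\leq2\zeta$.

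We use the following standard facts. A smooth solution with compactly supported data continues past any finite time up to which $\frac12\leq c\leq2$ and $\p\phi$, $\p^2\phi$ are bounded. Solutions are unique in domains of dependence; in particular our solution vanishes for $|r-R|\geq1+t$. For these facts see \cite[Chapter 6]{H}. Next, with $\langle r\rangle=1+r$,
\begin{gather}
|f(x)|\leq C\langle r\rangle^{-1}\big\||f|_3\big\|_{L^2(\{x':\,||x'|-r|\leq1\})},\label{sob}\\
\|\langle r\rangle^{-1}\p f\|_{L^2([0,T]\times\R^3)}\leq C\|\p f(0)\|_{L^2}+C\int_0^T\|\Box f\|_{L^2}\,dt,\label{kss}
\end{gather}
with $C$ independent of $T$; see \cite[Section 2]{KSS}. Inequality \eqref{sob} is the Sobolev inequality in polar coordinates. Inequality \eqref{kss} follows from the local energy estimate on $\{r\leq1\}$, which rescales to $\{r\leq2^j\}$ with a factor $2^{j/2}$.

Let $\phi$ solve \eqref{eq} with smooth compactly supported data, and let $\bar\phi$ be smooth and compactly supported on $[0,T]\times\R^3$. Define
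\begin{equation}\label{d}
\psi=\phi-\bar\phi,\qquad \cR=\p_t^2\bar\phi-c^2(\p_t\bar\phi)\Delta\bar\phi,\qquad
d=\|\p\psi(0)\|_N+\int_0^T\|\cR\|_N\,dt.
\end{equation}

\begin{lemma}\label{compare}
Let $N\geq10$ be even and $B>0$. There are $\zeta_0,C>0$, independent of $T$, with the following property. Suppose that $\|\p\bar\phi\|_{N+1,\infty}\leq\zeta_0$, that $\int_0^T\|\p\bar\phi\|_{N+1,\infty}^p\,dt\leq B$, and that one of the following holds:
\begin{itemize}
\item[(a)] $d\leq\zeta_0$;
\item[(b)] $\psi$ vanishes for $r\leq\varrho(t)$, where $\varrho>0$, $d/\varrho\leq\zeta_0$ and $\int_0^T(d/\varrho)^p\,dt\leq\zeta_0$.
\end{itemize}
Then $T_*>T$, and on $[0,T]$
\begin{equation}\label{concl}
\|\p\psi\|_N\leq Cd,\qquad \|\p\psi\|_{N/2+1,\infty}\leq\zeta,\qquad\int_0^T\|\p\psi\|_{N/2+1,\infty}^p\,dt\leq1.
\end{equation}
\end{lemma}

\begin{proof}
Take $\zeta_0\leq\zeta$, and work on an interval where the last two bounds in \eqref{concl} hold. With $c=c(\p_t\phi)$,
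\[
(\p_t^2-c^2\Delta)\psi=\big(c^2-c^2(\p_t\bar\phi)\big)\Delta\bar\phi-\cR.
\]
Put $\Theta=|\p\bar\phi|_{N+1}+|\p\psi|_{N/2+1}$. We have the pointwise bounds
\begin{equation}\label{pointwise}
\sum_{|\alpha|\leq N}\big|(\p_t^2-c^2\Delta)\Gamma^\alpha\psi\big|+|\Box\psi|_{N-1}\lesssim\Theta^p|\p\psi|_N+|\cR|_N,\qquad |\p c|\lesssim\Theta^p.
\end{equation}
Indeed, $c^2-1$ vanishes to order $p$. So each nonlinear term in the Leibniz expansion has at least $p+1$ factors $\Gamma^\beta\p\bar\phi$ or $\Gamma^\beta\p\psi$. At least one factor involves $\psi$. Among those that do, none has $|\beta|>N$, and at most one has $|\beta|>N/2+1$. For $\p_tc$ we use $\p_t^2\phi=c^2\Delta\phi$.

Since $\int\|\Theta\|_{L^\infty}^pdt\leq2^p(B+1)$, the energy inequality for $\int(\p_t\Gamma^\alpha\psi)^2+c^2|\nabla\Gamma^\alpha\psi|^2$ and Gronwall's lemma give $\|\p\psi\|_N\leq Cd$. In case (b), \eqref{sob} gives $\|\p\psi\|_{N/2+1,\infty}\leq Cd/\varrho$. In case (a), it gives $\|\p\psi\|_{N/2+1,\infty}\leq Cd$. Moreover $N/2+4\leq N-1$, so \eqref{sob}, \eqref{kss} and \eqref{pointwise} give
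\[
\int\|\p\psi\|_{N/2+1,\infty}^2\,dt\leq C\int\big\|\langle r\rangle^{-1}|\p\psi|_{N-1}\big\|_{L^2}^2\,dt\leq Cd^2.
\]
As $p\geq2$, in either case both assumed bounds are strictly improved when $\zeta_0$ is small. They hold initially by \eqref{sob}. The lemma follows by continuity and the continuation criterion.
\end{proof}

\section{The approximate solution and global existence}

The distances behind the two fronts are
\[
y_\pm=1\pm(\rho_\pm-r).
\]
They satisfy $\p_ty_\pm=1$, $\nabla y_\pm=\mp\theta$ and $y_++y_-=2+2t$. Let $f_\pm(\sigma,y,\theta)$ solve
\begin{equation}\label{burgers}
\p_\sigma f+\frac\kappa2f^p\p_yf=0,\qquad f_\pm(0,y,\theta)=F_\pm(\pm(1-y),\theta).
\end{equation}
The characteristics are $y=y_0+\frac\kappa2\sigma f_\pm^p(0,y_0,\theta)$. Their Jacobian is
\begin{equation}\label{jac}
\mathcal J_\pm(\sigma,y_0,\theta)=1+\frac\kappa2\sigma\,\p_y(f_\pm^p)(0,y_0,\theta),\qquad \min_{y_0,\theta}\mathcal J_\pm=1-\Lambda_\pm\sigma.
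\end{equation}
So $f_\pm$ is supported in $0\leq y\leq2$, and all its derivatives are bounded while $\Lambda_\pm\sigma$ stays away from $1$. The integral $\int f_\pm\,dy$ is conserved, and equals $m(\theta):=\frac12\int\phi_1\,ds$ for both signs. We set
\[
\bar\phi=\frac Ar\Big(\Phi_+(\sigma_+(t),y_+,\theta)+\Phi_-(\sigma_-(t),y_-,\theta)-m(\theta)\Big),\qquad \Phi_\pm=\int_0^yf_\pm\,dy'.
\]
This function vanishes for $|r-R|\geq1+t$. It equals $Am/r$ where both $y_\pm\geq2$. If $F_-\equiv0$, then $\Phi_-=m=0$, and $\bar\phi$ is supported in $0\leq y_+\leq2$ and makes sense also for $t\geq R$.

\begin{lemma}\label{residual}
Let $\Sigma(T)\leq1-\eta'$ with $\eta'>0$. The following hold on $[0,T]$, with constants depending only on $\kappa,p,N,\eta',B$ and the seed data.
\begin{itemize}
\item[(i)] If $\rho_-(T)\geq2$, $\sigma_-(T)\leq B$ and $a_-(T)$ is small, then
\[
\|\p\bar\phi\|_{N+1,\infty}\lesssim a_-,\qquad d\lesssim A\big(a_-(T)^p+\rho_-(T)^{-1/2}\big).
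\]
\item[(ii)] If $F_-\equiv0$ and $\ve$ is small, then
\[
\|\p\bar\phi\|_{N+1,\infty}\lesssim a_+,\qquad d\lesssim\ve(1+\ve^pR).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The bounds on $\p\bar\phi$ are immediate. All $O$-terms below keep their size under $\Gamma$. At $t=0$ we have $\Phi_++\Phi_--m=\int_{-\infty}^{r-R}(F_--F_+)\,ds=\phi_0$ and $f_++f_-=\phi_1$. Hence $\p\psi(0)=O(\ve(R^{-1}+\ve^p))$, with support in $|r-R|\leq1$, and
\[
\|\p\psi(0)\|_N\lesssim A(R^{-1}+\ve^p).
\]
For $t\leq1$ we have $\cR=O(\ve(\ve^p+R^{-2}))$ on a set of volume $O(R^2)$, which contributes no more than this to $d$.

For $t\geq1$ the pulses are separated. In $0\leq y_\pm\leq2$ we have $\bar\phi=A\Phi_\pm/r$. Dropping the sign, and using $\sigma'=a^p$ and $\sigma''=O(a^p/\rho)$, we find
\begin{align*}
\p_t^2\bar\phi&=\tfrac Ar\big(\p_yf+2a^p\p_\sigma f+O(a^{2p}+\rho^{-2})\big),\\
\Delta\bar\phi&=\tfrac Ar\big(\p_yf+O(\rho^{-2})\big),\\
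c^2(\p_t\bar\phi)&=1-\kappa a^pf^p+O(a^{2p}+\rho^{-2}).
\end{align*}
The terms of order $a^p$ in $\cR$ cancel by \eqref{burgers}. So this region contributes $O(A(a^{2p}+\rho^{-2}))$ to $\|\cR\|_N$. Between the pulses $\cR=-Ar^{-3}\Delta_{\Sph}m$. This contributes $O(A\rho_-^{-3/2})$ in (i) and nothing in (ii). We now integrate in time, using $\int a^{2p}\leq\sigma\sup a^p$.
\end{proof}

\begin{proof}[Proof of parts \textup{(1a)} and \textup{(2a)}]
We apply Lemma \ref{compare}(a) with $N=10$ and arbitrary $T$. For (1a) take $\bar\phi=0$; then $d\lesssim A=\ve/\delta$. For (2a) we have $\Sigma(t)\leq\Lambda_+\ve^pR/(p-1)\leq1-\eta$ for all $t$. Thus $\int_0^\infty a_+^p\leq1/\Lambda_+$, and Lemma \ref{residual}(ii) gives $d\lesssim\ve$ uniformly in $T$.
\end{proof}

\section{The optical geometry}

\subsection{The last stage of the evolution}
Suppose that (1b) or (2b), including \eqref{life}, failed for every choice of $C_*$ and $\ve_*$. There would be a sequence of counterexamples with $\ve\to0$ and $A\to\infty$; in (2b) note that $A=\ve^{1-p}\cdot\ve^pR$. So it suffices to take such a sequence of parameters and prove the conclusions along a subsequence. The symbols $O$, $o$, $\lesssim$ and $\sim$ now refer to this sequence. Each estimate is asserted for its sufficiently late members. We may assume that we are in one of two cases:
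\begin{itemize}
\item[I.] $F_-\not\equiv0$, or $F_-\equiv0$ and $\ve^pR\to\infty$. We call both signs \emph{active}.
\item[II.] $F_-\equiv0$ and $\ve^pR$ is bounded. Only the sign $+$ is \emph{active}.
\end{itemize}
Put $\eta'=\eta/20$, and define $t_1<t_2$, $\ell$ and $h$ by
\[
\Sigma(t_1)=1-\eta',\qquad\Sigma(t_2)=1+\eta',\qquad \ell=t_2-t_1,\qquad h=1/\ell.
\]

\begin{lemma}\label{scales}
We have $t_1\to\infty$ and $h\to0$. For each active sign, $\sup_{[0,t_2]}a\to0$, and on $[t_1,t_2]$
\[
\rho\sim\rho(t_1),\qquad \ell\lesssim\rho,\qquad \ell a^p\lesssim1.
\]
In Case \textup{I}, $t_2<R$ and $\sigma_-(t_2)\lesssim1$. In Case \textup{II}, $\ell\leq\rho_+(t_1)/8$.
\end{lemma}

\begin{proof}
Consider Case I. If $F_-\not\equiv0$, then $t_2<R$ and $\sigma_-(t_2)\leq2/\Lambda_-$. Otherwise $t_2/R\to0$, and $\sigma_-(t_2)\sim\sigma_+(t_2)\lesssim1$. Since $\sigma_+\leq\sigma_-$, also $\sigma_-(t_1)\gtrsim1$. The formula
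\[
(p-1)\sigma_-=A^p(\rho_-^{1-p}-R^{1-p})
\]
now gives $\rho_-(t_2)\gtrsim\rho_-(t_1)\geq\ell$. It also shows that at $t_2$ either $\rho_-\geq R/2$, so that $a_-\leq2\ve$, or else $a_-^{p-1}\lesssim A^{-1}$. For the other sign, $R\leq\rho_+\leq2R$ and $a_+\leq\ve$.

In Case II, $\Sigma=\Sigma_\infty(1-(R/\rho_+)^{p-1})$ with $\Sigma_\infty\geq1+\eta$. Therefore
\[
\Big(\frac{\rho_+(t_2)}{\rho_+(t_1)}\Big)^{p-1}\leq\frac{\eta+\eta'}{\eta-\eta'}<\frac98.
\]
In both cases $\ell a^p\lesssim\sigma(t_2)\lesssim1$. Finally $\Sigma'\to0$ uniformly on $[0,t_2]$, so $t_1,\ell\to\infty$.
\end{proof}

In Case I we apply Lemma \ref{residual}(i) and Lemma \ref{compare}(b), with $\varrho=\rho_-/2$ and $d=o(A)$. In Case II we apply Lemma \ref{residual}(ii) and Lemma \ref{compare}(a). We conclude that $T_*>t_1$ and that, for each $N$,
\begin{equation}\label{before}
\sup_{[0,t_1]}\|\p\psi\|_N=o(A),\qquad\text{and in Case II}\quad\sup_{[0,t_1]}\|\p\psi\|_N=O(\ve).
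\end{equation}

\subsection{The first order system and its data}
Fix an active sign and drop it from the notation. Let $\rho_1,a_1,\sigma_1$ be the values at $t_1$. Define
\[
U=(q,v),\qquad q=\frac1{a_1}\int_0^{\p_t\phi}(1+\kappa z^p)^{1/2}dz,\qquad v=\frac{\nabla\phi}{a_1},\qquad n=\frac1c.
\]
For $\xi\in\R^3$ let $J(\xi)$ be the symmetric matrix $(q,v)\mapsto(\xi\cdot v,q\xi)$. Then \eqref{eq} gives $n\p_tU=J(\nabla)U$. Since $n=1+\frac\kappa2(a_1q)^p+O((a_1q)^{2p})$, we can write
\[
n=1+hg(q),\qquad g(q)=\gamma q^p+O(h),\qquad\gamma=\tfrac\kappa2\ell a_1^p=O(1).
\]
The expansion of $g$ holds with all derivatives on bounded sets.

We use the coordinates $(\tau,y,\theta)$, where $\tau=h(t-t_1)$. Let $\omega=\mp\theta$. Let $\ns$ be the gradient on the unit sphere, acting on rectangular components. Then
\[
\p_t=h\p_\tau+\p_y,\qquad\nabla=\omega\p_y+h\beta\ns,\qquad
\beta=\frac1{hr}=\frac1{h\rho_1\pm\tau\pm h(1-y)}.
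\]
By Lemma \ref{scales}, $\beta$ and its derivatives are bounded for $0\leq\tau\leq1$ and bounded $y$. The system becomes
\begin{equation}\label{system}
\mathcal DU:=n\p_\tau U-\beta J(\ns)U+(h^{-1}M_0+g)\p_yU=0,\qquad M_0=1-J(\omega).
\end{equation}
The matrix $M_0$ has eigenvalues $0,1,1,2$, and its kernel is spanned by $(1,\omega)$.

The next lemma replaces the radiation constraint of \cite{MY}. A similar gain after the splitting of the pulse is used in \cite{DXY1,DXY2}.

\begin{lemma}\label{prepared}
On $\{\tau=0,\ 0\leq y\leq10\}$, each derivative of $U$ in $(\tau,y,\theta)$ is $O(1)$. Moreover $U=f(\sigma_1,y,\theta)(1,\omega)+o(1)$ there, with each derivative in $(y,\theta)$.
\end{lemma}

\begin{proof}
By \eqref{before} and \eqref{sob}, $|\p\psi|_j=o(a_1)$ for $0\leq y\leq10$ and $t_1-L\leq t\leq t_1$, for any fixed $j$ and $L$. With the formula for $\bar\phi$, this gives the second claim. It also bounds all $(y,\theta)$-derivatives of $U$ on these sets. Put $D=h\p_\tau$. Multiplying \eqref{system} by $hc$ gives
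\[
DU+M_0\p_yU=h\mathcal G,\qquad \mathcal G=c\beta J(\ns)U-cgJ(\omega)\p_yU.
\]
We prove by induction on $j$ that, for all $i$ and $L$, we have $D^iU=O(h^{\min(i,j)})$ with all $(y,\theta)$-derivatives. For $j=0$ this follows from the equation.

Assume it for $j$. Since $D^i\beta=O(h^i)$, the product rule gives the same bounds for $\mathcal G$. Let $U_\lambda$ and $\mathcal G_\lambda$ be the components in the eigenspace of $M_0$ with eigenvalue $\lambda$, and let $i\geq j+1$. Then $D^iU_0=hD^{i-1}\mathcal G_0=O(h^{j+1})$. For $\lambda=1,2$ we have
\[
(D+\lambda\p_y)D^iU_\lambda=O(h^{j+1}).
\]
The backward characteristics of this operator reach $y=0$, where $U$ vanishes, within $10$ units of $t$. Integrating along them gives $D^iU_\lambda=O(h^{j+1})$. The same argument applies after differentiation in $(y,\theta)$. This completes the induction. Taking $i=j$ gives $\p_\tau^jU=O(1)$.
\end{proof}

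\subsection{The optical coordinates}
For $0\leq u\leq10$, let $\{y=Y(\tau,u,\theta)\}$ be the characteristic hypersurface defined by
\begin{equation}\label{eikonal}
n(1-hY_\tau)=|\xi|,\qquad\xi=\omega-h\beta\ns Y,\qquad Y(0,u,\theta)=u.
\end{equation}
Since $|\xi|^2=1+h^2\beta^2|\ns Y|^2$, this is equivalent to
\begin{equation}\label{HJ}
Y_\tau=H(\tau,Y,q,\ns Y):=c\Big(g(q)-\frac{h\beta^2|\ns Y|^2}{1+|\xi|}\Big).
\end{equation}
On bounded sets, $H=\gamma q^p+O(h)$ with all derivatives. By the method of characteristics, $Y$ exists for a short time. It continues as long as $\phi$ is smooth and $Y$ is bounded in $C^2$. The \emph{inverse density} is
\[
\mu=\p_uY.
\]
Differentiating \eqref{HJ} in $u$, with $q_u=\mu\p_yq$, gives a linear homogeneous transport equation for $\mu$. Hence $\mu>0$ as long as $\phi$ and $Y$ are smooth. On $u=0$ we have $Y=0$, and $U$ vanishes there to infinite order.

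From here to the end of Section \ref{sec:descent}, $\p_\tau$ and $\ns$ are taken at fixed $u$. By the chain rule and \eqref{eikonal}, the operator $\cL=\mu\mathcal D$ is
\[
\cL=\mu\big(n\p_\tau-\beta J(\ns)\big)+h^{-1}M\p_u,
\]
where
\begin{equation}\label{M}
M=|\xi|-J(\xi)=M_0+hM_1,\qquad M_1=g-nY_\tau+\beta J(\ns Y).
\end{equation}
The system therefore reads
\begin{equation}\label{main}
\mu P+h^{-1}MU_u=0,\qquad P:=nU_\tau-\beta J(\ns)U.
\end{equation}
The matrix $M$ has eigenvalues $0,|\xi|,|\xi|,2|\xi|$, and $|\xi|\geq1$. Its kernel is spanned by the unit vector $\e=2^{-1/2}(1,\xi/|\xi|)$. Let $\Pi$ be the orthogonal projection onto $\e^\perp$. Then
\begin{equation}\label{structure}
MV\cdot V\geq|\Pi V|^2\quad(V\in\R^4),\qquad\qquad\e\cdot P=0.
\end{equation}
The second relation follows from \eqref{main}, because $\mu>0$.

Our commutation vector fields $Z$ are $\p_\tau$, $\p_u$ and the three rotations of $\Sph$. The rotations act on $\R^3$-valued functions as Lie derivatives. On matrices we set $Z(\lambda+J(\xi))=Z\lambda+J(Z\xi)$. By rotation invariance, the Leibniz rule holds for all products above, $Z$ commutes with $\ns$ on scalars and with $J(\ns)$, and $Z\omega=0$, $ZM_0=0$. We write
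\[
[f]_j=\Big(\sum_{|\alpha|\leq j}|Z^\alpha f|^2\Big)^{1/2},\qquad\|f\|_{C^j}=\sup\,[f]_j,
\]
where $\alpha$ runs over words. The supremum is over $0\leq u\leq10$, $\theta\in\Sph$ and the time interval under discussion. By Lemma \ref{prepared} and repeated differentiation of \eqref{HJ},
\begin{equation}\label{initial}
[U]_j+[Y]_j=O(1)\quad\text{at }\tau=0,\text{ for each }j.
\end{equation}

\section{Bootstrap assumptions and the main estimates}

Let $w=\frac12(1,\omega)\cdot U$, and let $w_1(u,\theta)$ be its value at $\tau=0$. The expected leading terms are
\[
\bar U=\frac{\rho_1}{\rho}\,w_1\,(1,\omega),\qquad\bar Y=u+\frac\kappa2\big(\sigma(t)-\sigma_1\big)w_1^p.
\]
We have $\p_\tau\bar Y=\gamma(\rho_1/\rho)^pw_1^p$, and both functions are $O(1)$ in each $C^j$ for $0\leq\tau\leq1$. Put $\tau_*=h(\min(T_*,t_2)-t_1)\in(0,1]$.

\begin{theorem}\label{estimates}
For each $k$ and all sufficiently late members of the sequence, $Y$ exists on $[0,\tau_*)$, and there
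\[
\|U-\bar U\|_{C^k}+\|Y-\bar Y\|_{C^k}=O(h).
\]
Moreover, $U$ and $Y$ extend to $C^\infty$ functions on $[0,\tau_*]\times[0,10]\times\Sph$.
\end{theorem}

The bootstrap assumption, on an interval $[0,\tau_0]$ with $\tau_0<\tau_*$, is
\begin{equation}\label{B}
\|U-\bar U\|_{C^k}+\|Y-\bar Y\|_{C^k}\leq\zeta_1,\tag{B$_k$}
\end{equation}
where $k\geq2$ and $\zeta_1\leq\frac14$ is fixed in the next lemma. We reserve $C_0$ for constants which depend only on $\kappa,p,\eta$ and the seed data. In particular, \emph{$C_0$ does not depend on the number of derivatives being estimated}. Assumption (B$_2$) gives $\|(U,Y)\|_{C^2}\leq C_0$.

\subsection{The behavior of the inverse density}
Let $\mu_m(\tau)=\min\{\frac12,\min_{u,\theta}\mu\}$. Under (B$_2$) it is Lipschitz, with $|\mu_m'|\leq C_0$.

\begin{lemma}\label{mu}
Assume \textup{(B$_2$)} with $\zeta_1$ small. If $\mu\leq\frac12$ at some point, then $\mu_\tau\leq-1/C_0$ on the whole line of constant $(u,\theta)$ through it. Moreover, for $\tau'\leq\tau$,
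\begin{equation}\label{linear}
\mu_m(\tau)+\tau-\tau'\leq C_0\,\mu_m(\tau').
\end{equation}
Consequently, for $\lambda>1$,
\begin{equation}\label{integrals}
\int_0^\tau\mu_m^{-1}\leq C_0\log\frac1{\mu_m(\tau)},\qquad
\int_0^\tau\mu_m^{-\lambda}\leq C_\lambda\,\mu_m(\tau)^{1-\lambda},\qquad
\int_0^\tau\mu_m^{-1/2}\leq C_0.
\end{equation}
\end{lemma}

\begin{proof}
Along such a line, $\p_\tau\p_u\bar Y=\gamma(\rho_1/\rho)^p\p_u(w_1^p)$ has a fixed sign. Its size varies by at most a factor $C_1\geq1$ given by Lemma \ref{scales}. If $\mu\leq\frac12$ at a point, then $\p_u\bar Y\leq\frac34$ there, while $\p_u\bar Y=1$ at $\tau=0$. So $\p_\tau\p_u\bar Y\leq-1/(4C_1)$ on the whole line. The first claim follows with $\zeta_1=1/(8C_1)$.

If $\mu_m(\tau')<\frac12$, we follow the line through a minimum point and get $\mu_m(\tau)\leq\mu_m(\tau')-(\tau-\tau')/C_0$. If $\mu_m(\tau')=\frac12$, then \eqref{linear} is trivial. Integration gives \eqref{integrals}.
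\end{proof}

\section{The mechanism for shock formation}\label{sec:mech}

Assuming Theorem \ref{estimates}, we show that $T_*<t_2$. Choose a sign with $\Lambda\sigma(t_2)=1+\eta'$; it is active. Choose $(y_0,\theta)$ attaining the minimum in \eqref{jac}, and put $u=y_0+\frac\kappa2\sigma_1f^p(0,y_0,\theta)\in[0,2]$. By Lemma \ref{prepared},
\[
\p_u(w_1^p)=\frac{\p_y(f^p)(0,y_0,\theta)}{\mathcal J(\sigma_1,y_0,\theta)}+o(1).
\]
Hence, on this line,
\[
\mu=\p_u\bar Y+O(h)=\frac{1-\Lambda\sigma(t)}{1-\Lambda\sigma_1}+o(1),\qquad0\leq\tau<\tau_*.
\]
At $t=t_2$ the fraction is at most $-\eta'$. Since $\mu>0$, we must have $\tau_*<1$. Thus
\begin{equation}\label{between}
t_1<T_*<t_2.
\end{equation}
This is \eqref{life}. In part (1) it also gives $T_*<R$, that is, $T_*<1$ in the original variables.

\section{Top order energy estimates}\label{sec:top}

In this section we assume (B$_2$) on $[0,\tau_0]$. Let $N\geq4$ be even. Let $B_N$ bound $\|(U,Y)\|_{C^{N/2+1}}$ on $[0,\tau_0]$, as well as $[U]_N+[Y]_N$ at $\tau=0$. The constants $C$, and those in $O(\cdot)$, may depend on $N$ and $B_N$, but not on $h$ or $\tau_0$. Define
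\[
W=\mu^{-1}U_u,\qquad V_\alpha=Z^\alpha U-(Z^\alpha Y)\,W\quad(1\leq|\alpha|\leq N),
\]
\[
\cV^2=\sum_{1\leq|\alpha|\leq N}|V_\alpha|^2,\qquad Q^2=1+[Y]_N^2+[U]_{N-1}^2.
\]
Here $W=\p_yU$, and $V_\alpha$ is the good unknown. Since $|W|\leq C_0/\mu$,
\begin{equation}\label{UV}
[U]_N\leq\cV+C_0Q/\mu.
\end{equation}
When $Z^\alpha$ acts on a smooth function of $U$, $Y$ and their first derivatives, each resulting term has at most one factor of order above $N/2+1$. So a term in which $U$ has at most $N-1$ derivatives and $Y$ has at most $N$ is $O(Q)$.

\subsection{Commutator estimates}

\begin{lemma}\label{commutator}
We have $\cL V_\alpha=\cF_\alpha+\cF'_\alpha$, where $\e\cdot\cF'_\alpha=0$ and
\[
|\cF_\alpha|\leq C_0\big(|V_\alpha|+\mu^{-1}|Z^\alpha Y|\big)+C\big(\mu[U]_N+Q\big),\qquad|\cF'_\alpha|\leq C\big([U]_N+Q\big).
\]
\end{lemma}

\begin{proof}
Write $\dot U=(\dot q,\dot v)=Z^\alpha U$ and $\dot Y=Z^\alpha Y$. We apply $Z^\alpha$ to \eqref{main}. Since $ZM_0=0$,
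\begin{gather*}
\mu Z^\alpha P+\dot Y_uP+h^{-1}M\dot U_u+(Z^\alpha M_1)U_u+S=0,\\
S=\sum\big(Z^{\alpha_1}\mu\;Z^{\alpha_2}P+Z^{\alpha_1}M_1\;Z^{\alpha_2}U_u\big).
\end{gather*}
The sum is over the splittings of $\alpha$ into two nonempty subwords. From \eqref{M} and \eqref{main},
\begin{align*}
Z^\alpha P&=n\dot U_\tau-\beta J(\ns)\dot U+O([U]_N+Q),\\
Z^\alpha M_1&=(1-hY_\tau)g'(q)\dot q-n\dot Y_\tau+\beta J(\ns\dot Y)+O(Q).
\end{align*}
On the other hand $\mu W=U_u$ and $h^{-1}MW=-P$. So the product rule gives
\[
\cL(\dot YW)=\dot Y\cL W+\big(n\dot Y_\tau-\beta J(\ns\dot Y)\big)U_u-\dot Y_uP.
\]
Therefore all derivatives of $\dot Y$ cancel in $\cL V_\alpha=\cL\dot U-\cL(\dot YW)$:
\begin{equation}\label{LV}
\cL V_\alpha=-\dot Y\cL W-(1-hY_\tau)g'(q)\dot q\,U_u-S+O(\mu[U]_N+Q).
\end{equation}

Differentiating \eqref{system} in $y$ expresses $\mathcal DW$ as a polynomial of degree two, with bounded coefficients, in the first derivatives of $U$ in the coordinates $(\tau,y,\theta)$. The factor $h^{-1}$ does not appear, since $\p_yM_0=0$. Each of these derivatives is at most $C_0/\mu$. Hence $|\cL W|\leq C_0/\mu$. Also $|\dot q|\leq|V_\alpha|+C_0|\dot Y|/\mu$. So the first two terms of \eqref{LV} may be put in $\cF_\alpha$.

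The terms of $S$ with $|\alpha_2|\leq N-2$ are $O(Q)$. The others have the form
\[
S'=(Z\mu)Z^{\alpha_2}P+(ZM_1)Z^{\alpha_2}U_u,\qquad|\alpha_2|=N-1,
\]
and are $O([U]_N+Q)$. We put $-\Pi S'$ in $\cF'_\alpha$. It remains to show that
\begin{equation}\label{key}
\e\cdot S'=O(\mu[U]_N+Q).
\end{equation}
First apply $Z^{\alpha_2}$ to $\e\cdot P=0$. Every term other than $\e\cdot Z^{\alpha_2}P$ has at most $N-2$ derivatives on $P$ and at most $N-1$ on $\e$. Hence $\e\cdot Z^{\alpha_2}P=O(Q)$. Next,
\[
h\,\e\cdot(ZM_1)\e=\e\cdot\big(Z|\xi|-J(Z\xi)\big)\e=Z|\xi|-\frac{\xi\cdot Z\xi}{|\xi|}=0.
\]
So $|\e\cdot(ZM_1)Z^{\alpha_2}U_u|\leq C_0|\Pi Z^{\alpha_2}U_u|$. Finally, applying $Z^{\alpha_2}$ to $MU_u=-h\mu P$ gives
\[
MZ^{\alpha_2}U_u=-h\mu Z^{\alpha_2}P+O(Q)=O(\mu[U]_N+Q).
\]
As $M\geq1$ on $\e^\perp$, the same bound holds for $\Pi Z^{\alpha_2}U_u$. This proves \eqref{key}.
\end{proof}

\subsection{The energy inequality}

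\begin{proposition}\label{top}
There is an integer $b\geq1$, independent of $N$ and $B_N$, such that on $[0,\tau_0]$
\[
\big\|[U]_N+[Y]_N\big\|_{L^2([0,10]\times\Sph)}\leq C\mu_m^{-b+1/2}.
\]
\end{proposition}

\begin{proof}
Let $\|\cdot\|$ be the $L^2$ norm for the measure $e^{-Ku}du\,d\theta$, where $K\geq1$ will be chosen. Put $E=\|\sqrt{n\mu}\,\cV\|^2$. We multiply $\cL V_\alpha$ by $2e^{-Ku}V_\alpha$ and integrate by parts. The first derivatives of $n\mu$ and $\mu\beta$, and $h^{-1}\p_uM=\p_uM_1$, are bounded by $C_0$. The boundary term at $u=0$ vanishes. The one at $u=10$ has the good sign, since $M\geq0$. By \eqref{structure},
\[
\frac{dE}{d\tau}+\frac Kh\sum_\alpha\|\Pi V_\alpha\|^2\leq C_0\|\cV\|^2+2\sum_\alpha\int e^{-Ku}\big(|\cF_\alpha||V_\alpha|+|\cF'_\alpha||\Pi V_\alpha|\big).
\]
We have $2|\cF'_\alpha||\Pi V_\alpha|\leq\frac Kh|\Pi V_\alpha|^2+\frac hK|\cF'_\alpha|^2$, and $h\leq1$. By Lemma \ref{commutator} and \eqref{UV}, we can choose $K$, depending on $N$ and $B_N$, so that
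\[
K^{-1}\sum_\alpha|\cF'_\alpha|^2\leq\cV^2+Q^2/\mu^2.
\]
The term with $C_0$ in Lemma \ref{commutator} involves only the word $\alpha$ itself. So summing it over $\alpha$ introduces no dependence on $N$:
\[
\sum_\alpha|\cF_\alpha||V_\alpha|\leq C_0(\cV^2+Q^2/\mu^2)+C(\mu\cV+Q)\cV.
\]
Using $CQ\cV\leq\cV^2+C^2Q^2$, we obtain
\begin{equation}\label{E}
\frac{dE}{d\tau}\leq C_0\big(\|\cV\|^2+\mu_m^{-2}\|Q\|^2\big)+C\big(E+\|Q\|^2\big).
\end{equation}

Now apply $Z^\alpha$, $|\alpha|\leq N$, to \eqref{HJ}:
\[
\p_\tau Z^\alpha Y-H_{\ns Y}\cdot\ns Z^\alpha Y=H_qZ^\alpha q+O(Q).
\]
The coefficient $H_q$ and the divergence of the tangent field $H_{\ns Y}$ are bounded by $C_0$. Also $\p_\tau[U]_{N-1}^2\leq2[U]_{N-1}[U]_N$, because $\p_\tau$ is one of the fields $Z$. Integrating by parts on $\Sph$ and using \eqref{UV}, we get
\begin{equation}\label{Q}
\frac d{d\tau}\|Q\|^2\leq C_0\big(\|\cV\|+\mu_m^{-1}\|Q\|\big)\|Q\|+C\|Q\|^2.
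\end{equation}

Let $G=E+\mu_m^{-1}\|Q\|^2$. Then $G(0)\leq C$ and
\[
\|\cV\|^2+\mu_m^{-2}\|Q\|^2\leq C_0G/\mu_m.
\]
From \eqref{E}, \eqref{Q} and $|\mu_m'|\leq C_0$, we have almost everywhere
\[
G'\leq\big(C_0\mu_m^{-1}+C\big)G.
\]
By \eqref{integrals}, $G\leq C\mu_m^{-C_0}$. The proposition follows from \eqref{UV}. Removing the weight $e^{-Ku}$ only changes $C$.
\end{proof}

\section{Descent scheme}\label{sec:descent}

\begin{proposition}\label{descent}
Under the assumptions of Section \ref{sec:top}, if $N\geq b+2$, then $\|(U,Y)\|_{C^{N-b-2}}\leq C$ on $[0,\tau_0]$.
\end{proposition}

\begin{proof}
Let $I_j(\tau)=\|[U]_j+[Y]_j\|_{L^2([0,10]\times\Sph)}$. Since $\p_\tau$ is one of the fields $Z$,
\[
I_{j-1}(\tau)\leq I_{j-1}(0)+\int_0^\tau I_j\,d\tau'.
\]
We start from Proposition \ref{top}. By \eqref{integrals}, each of the first $b-1$ steps gains one power of $\mu_m$, so $I_{N-b+1}\leq C\mu_m^{-1/2}$. One more step gives $I_{N-b}\leq C$. The Sobolev inequality on $[0,10]\times\Sph$ costs two derivatives.
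\end{proof}

The constant just obtained depends on the bootstrap bound. We recover that bound from the smallness of $h$.

\begin{lemma}\label{improve}
If $\|(U,Y)\|_{C^{k+2}}\leq B'$ on $[0,\tau_0]$, where $\tau_0\geq0$, then for small $h$
\[
\|U-\bar U\|_{C^k}+\|Y-\bar Y\|_{C^k}\leq C(k,B')\,h.
\]
\end{lemma}

\begin{proof}
Write $U=w(1,\omega)+z$ with $z\perp(1,\omega)$. By \eqref{main},
\[
M_0z_u=-h(\mu P+M_1U_u).
\]
Since $z=0$ at $u=0$, we get $z=O(h)$ in $C^{k+1}$. In the same norm, $\sqrt2\,\e=(1,\omega)+O(h)$, $n=1+O(h)$ and $\beta=(h\rho)^{-1}+O(h)$. Moreover
\[
(1,\omega)\cdot J(\ns)(w,w\omega)=w\,\ns\cdot\omega=\mp2w.
\]
So $\e\cdot P=0$ gives $w_\tau\pm(h\rho)^{-1}w=O(h)$ in $C^k$. As $\p_\tau\rho=\pm h^{-1}$, this says that $\p_\tau(\rho w/\rho_1)=O(h)$. Hence $U=\bar U+O(h)$ in $C^k$. Then \eqref{HJ} gives $Y_\tau=\gamma q^p+O(h)=\bar Y_\tau+O(h)$ in $C^k$, and $Y=\bar Y$ at $\tau=0$.
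\end{proof}

\begin{proof}[Proof of Theorem \ref{estimates}]
We may assume $k\geq b+6$. By \eqref{initial} and Lemma \ref{improve} with $\tau_0=0$, assumption \eqref{B} holds strictly at $\tau=0$. Suppose that it holds on $[0,\tau_0]$. We apply Proposition \ref{descent} with $N=2k-2$. By \eqref{B} and \eqref{initial}, $B_N=O(1)$. Since $N-b-2\geq k+2$, Lemma \ref{improve} shows that the left side of \eqref{B} is $O(h)$, uniformly in $\tau_0$. This improves \eqref{B} for late members of the sequence. By continuity and the continuation property of $Y$, the estimate holds on $[0,\tau_*)$.

Now fix one such member. If $(U,Y)$ is bounded in $C^j$ on $[0,\tau_*)$, with $j\geq b+6$, then Proposition \ref{descent} with $N=2j-2$ bounds it in $C^{j+2}$. No further smallness of $h$ is needed for this. So all derivatives are bounded, and $U$, $Y$ extend smoothly to $\tau_*$.
\end{proof}

\section{Completion of the proof}

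We have proved \eqref{between}. To verify Definition \ref{shock}, we must still exclude a singularity behind the shells $\{0\leq u\leq10\}$.

\subsection{The region behind the pulses}
We use Theorem \ref{estimates} with $k=13$. For $2\leq u\leq10$, Lemma \ref{prepared} gives $w_1=o(1)$. So $U=o(1)$ and $Y-u=o(1)$ there, in $C^{13}$. It follows that each shell contains $\{0\leq y\leq9\}$, and that $U=o(1)$ in $C^{13}$ on $\{3\leq y\leq9\}$ in the coordinates $(\tau,y,\theta)$. Moreover
\[
\phi/a_1=\int_0^u\mu\,\omega\cdot v\,du'
\]
is bounded in $C^{12}$ there. Consequently, for $\varphi=\Gamma^\alpha\phi$ with $|\alpha|\leq10$, we have on $\{3\leq y\leq9\}$
\begin{equation}\label{zone}
\p\varphi=O(a_1),\qquad\omega\p_t\varphi-\nabla\varphi=h(\omega\p_\tau-\beta\ns)\varphi=O(ha_1),\qquad c^2-1=o(h).
\end{equation}
Here $\p_\tau$ and $\ns$ are again taken at fixed $y$.

Let $\chi_0$ be smooth and nondecreasing, equal to $0$ for $y\leq4$ and to $1$ for $y\geq5$. Let $\chi$ be the product of $\chi_0(y_\pm)$ over the active signs. The transition zones are disjoint, since $t_1\to\infty$. For $t_1\leq t<T_*$ put
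\[
\mathcal M(t)=\sum_{|\alpha|\leq10}\int_{\R^3}\chi\,\big((\p_t\Gamma^\alpha\phi)^2+c^2|\nabla\Gamma^\alpha\phi|^2\big)\,dx.
\]
Let $\varrho=\rho_-(t_1)$ in Case I and $\varrho=\rho_+(t_1)$ in Case II. On the support of $\chi(t_1)$ we have $\bar\phi=Am/r$, with $r\geq\varrho$ in Case I and $m=0$ in Case II. By \eqref{before},
\[
\mathcal M(t_1)\lesssim\|\p\psi(t_1)\|_{10}^2+A^2/\varrho=o(A^2).
\]

Let $\Theta(t)$ be the supremum of $|\p\phi|_6$ over the support of $\chi$. Consider an interval starting at $t_1$ on which $\mathcal M\leq A^2$ and $\Theta\leq\zeta$. We claim that on it
\begin{equation}\label{Theta}
\Theta=o(1),\qquad\int\Theta^p\,dt\lesssim1.
\end{equation}
If $4\leq y\leq6$ for some active sign, then $|\p\phi|_6\lesssim A/\varrho$ by \eqref{zone}. At the other points of the support, \eqref{sob} gives $|\p\phi|_6\lesssim A/\langle r\rangle$. In Case I we have $r\gtrsim\varrho$ on the support, so \eqref{Theta} follows from Lemma \ref{scales}.

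In Case II it remains to treat $r\leq\varrho/2$. Let $\phi^\flat$ solve \eqref{eq} with data $(\psi,\p_t\psi)$ at $t_1$. By \eqref{before} and Lemma \ref{compare}(a) with $\bar\phi=0$, it is global, its wave speed is at most $2$, and
\[
\|\p\phi^\flat\|_{6,\infty}=O(\ve),\qquad\int_{t_1}^\infty\|\p\phi^\flat\|_{6,\infty}^p\,dt\leq1.
\]
The data of $\phi$ and $\phi^\flat$ at $t_1$ agree for $r\leq\varrho-1$. So $\phi=\phi^\flat$ for $r\leq\varrho-1-2(t-t_1)$. This set contains $r\leq\varrho/2$, because $\ell\leq\varrho/8$. This proves \eqref{Theta}.

We now differentiate $\mathcal M$. With $\varphi=\Gamma^\alpha\phi$, the terms in which a derivative falls on $\chi$ have the integrand
\[
\chi_0'\big(\varphi_t^2+c^2|\nabla\varphi|^2-2c^2\varphi_t\,\omega\cdot\nabla\varphi\big)
=\chi_0'\big(|\omega\varphi_t-\nabla\varphi|^2+O(|c^2-1||\p\varphi|^2)\big).
\]
By \eqref{zone} this is $o(ha_1^2)$, on a set of volume $O(\rho_1^2)$. The other terms are bounded by the pointwise estimates \eqref{pointwise} with $\bar\phi=0$ and $N=10$. Thus
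\[
\mathcal M'\lesssim\Theta^p\mathcal M+o(hA^2).
\]
The time interval has length at most $1/h$, so $\mathcal M=o(A^2)$. Both assumed bounds are improved, and they therefore hold on $[t_1,T_*)$. In particular $\p\phi=o(1)$ on the support of $\chi$, and $\p^2\phi$ is bounded there.

\subsection{The first singularity}
For $t_1\leq t<T_*$, the shells and the support of $\chi$ cover the support of $\phi$. Hence $\p\phi=o(1)$ everywhere, and the continuation criterion forces $\p^2\phi$ to be unbounded as $t\to T_*$. It is bounded outside the shells. Inside them $|\p^2\phi|\leq C/\mu$. So $\mu$ vanishes at some point $(\tau_*,u_*,\theta_*)$ of one shell. Together with Theorem \ref{estimates}, this proves (ii) and (iii) of Definition \ref{shock}.

By \eqref{linear}, $\mu_m(\tau)\geq(\tau_*-\tau)/C_0$ in each shell. This gives the upper bound for $\p^2\phi$ in (i). On the line through $(u_*,\theta_*)$ we have $\mu\leq C_0(\tau_*-\tau)$. On the same line, \eqref{HJ} and Lemma \ref{mu} give
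\[
g'(q)q_u+O(h)=\mu_\tau\leq-1/C_0.
\]
So $|q_u|$ is bounded below, and $|\p_rq|=|q_u|/\mu\gtrsim(\tau_*-\tau)^{-1}$. Since $\p_r\p_t\phi=a_1c\,\p_rq$, this is the lower bound in (i). Parts (1b) and (2b) follow, and the proof of the Main Theorem is complete.\qed

\begin{thebibliography}{99}
\bibitem{A1} S. Alinhac, \emph{Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial Differential Equations 14 (1989), 173--230.
\bibitem{A2} S. Alinhac, \emph{Blowup of small data solutions for a quasilinear wave equation in two space dimensions}, Ann. of Math. 149 (1999), 97--127.
\bibitem{AR} D. Alterman and J. Rauch, \emph{Nonlinear geometric optics for short pulses}, J. Differential Equations 178 (2002), 437--465.
\bibitem{CR} R. Carles and J. Rauch, \emph{Focusing of spherical nonlinear pulses in $\R^{1+3}$, III. Sub and supercritical cases}, arXiv:math/0212288.
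\bibitem{C1} D. Christodoulou, \emph{The formation of shocks in 3-dimensional fluids}, EMS, Z\"urich, 2007.
\bibitem{C2} D. Christodoulou, \emph{The formation of black holes in general relativity}, EMS, Z\"urich, 2009.
\bibitem{DLY} B. Ding, Y. Lu and H. Yin, \emph{On the critical exponent $p_c$ of the 3D quasilinear wave equation $-(1+(\p_t\phi)^p)\p_t^2\phi+\Delta\phi=0$ with short pulse initial data. I, global existence}, arXiv:2211.16153.
\bibitem{DXY1} B. Ding, Z. Xin and H. Yin, \emph{Shock formation for 3D steady supersonic flows with general short pulse data}, arXiv:2608.24599.
\bibitem{DXY2} B. Ding, Z. Xin and H. Yin, \emph{Blowup of smooth solutions to 2D quasilinear wave equations with higher-order null conditions and short pulse initial data}, arXiv:2610.18358.
\bibitem{H} L. H\"ormander, \emph{Lectures on nonlinear hyperbolic differential equations}, Springer, Berlin, 1997.
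\bibitem{KSS} M. Keel, H. Smith and C. D. Sogge, \emph{Almost global existence for some semilinear wave equations}, J. Anal. Math. 87 (2002), 265--279.
\bibitem{KWYY} S. Klainerman, Q. Wang, S. Yang and P. Yu, \emph{Inevitable shock formation for 3-D compressible Euler flows}, arXiv:2608.09843.
\bibitem{LY} Y. Lu and H. Yin, \emph{On the critical exponent $p_c$ of the 3D quasilinear wave equation $-(1+(\p_t\phi)^p)\p_t^2\phi+\Delta\phi=0$ with short pulse initial data. II, shock formation}, arXiv:2211.16722.
\bibitem{M} S. Miao, \emph{On the formation of shock for quasilinear wave equations by pulse with weak intensity}, arXiv:1610.04147.
\bibitem{MY} S. Miao and P. Yu, \emph{On the formation of shocks for quasilinear wave equations}, Invent. Math. 207 (2017), 697--831.
\bibitem{SV} S. Shkoller and V. Vicol, \emph{The geometry of maximal development and shock formation for the Euler equations in multiple space dimensions}, arXiv:2310.08564.
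\bibitem{Sp} J. Speck, \emph{Shock formation in small-data solutions to 3D quasilinear wave equations}, Math. Surveys Monogr. 214, AMS, 2016.
\end{thebibliography}
\end{document}
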